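\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Kp}{\mathcal{K}_p}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\rr}{\bar r_0}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\smallskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A nonsolvable signalizer functor theorem with $p$-torsion\\
for groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

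Work on the Cherlin--Zilber conjecture often has to reconstruct a subgroup from
its pieces in the centralizers of a finite elementary abelian $p$-group $E$.
A signalizer functor is a compatible family of such pieces
$\theta(a)\le C_G(a)$. It is \emph{complete} when the group they generate is of
the same kind as the pieces and meets each centralizer in the prescribed piece.

For finite groups, $E$ of rank at least 3, and values of order prime to $p$,
completeness is due to Glauberman \cite{Gl} in the solvable case and to McBride
\cite{Mc} when the simple sections are known groups. In finite Morley rank,
Borovik \cite{Bo,BN} proved it for connected nilpotent values without
$p$-torsion. Burdges \cite[Theorem 4.2]{Bu04} showed that a non-finite solvable
functor without $p$-torsion has a non-trivial connected nilpotent subfunctor.
Later work \cite{Bu09,DJ} relies on the combination of these two results.

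Here we prove completeness without assuming that the values are solvable or
free of $p$-torsion. The two hypotheses have to go together, since a simple
algebraic group has $p$-torsion for every $p$. Our values may be any connected
$K$-groups with no infinite elementary abelian $p$-subgroup. They need not be
normal in the centralizers, and the ambient group of finite Morley rank is
arbitrary. Theorem~\ref{main} says that such a functor is \emph{always complete
if $E$ has rank at least 7}. It is \emph{complete from rank 3 on} if it is split,
which is the case when the values are solvable, and when $E$ lies in a $p$-torus
normalizing them. The bound 3 and the restriction on $p$-subgroups are both
necessary. We do not settle the non-split case in ranks 3 to 6. Non-algebraic
simple factors are allowed only if $E$ centralizes them
(Corollary~\ref{relative}).

As a consequence, the Generic Identification Theorem of Berkman and Borovik
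\cite{BB04,BB11,BB26} needs neither its reductivity hypothesis nor an inductive
hypothesis on subgroups other than the centralizers of elements of order $p$.

Two ideas in the split case are borrowed. The restriction to components over the
largest fields is Burdges' partial balance \cite{Bu09}. The construction of a
Weyl group from root $\SL_2$-subgroups follows \cite{BB04}. In the general case
we change $E$ so that more of it lies in a $p$-torus. When this is no longer
possible, we show that the generated group is a direct product of $p$ factors
permuted by $E$, and identify it directly.

Background is collected in \S\ref{secU} and \S\ref{secCG}. The main theorem
occupies \S\ref{secSF}, and \S\ref{secApp} gives consequences and examples. An
appendix adapts Borovik's nilpotent theorem to our setting.

\section{Unipotence and Algebraic Groups}\label{secU}

We work in a structure of finite Morley rank, with \cite{BN} as general
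reference. Throughout, $p$ is a prime and $E$ is a finite elementary abelian
$p$-group of rank $m(E)$, acting by definable automorphisms. We write
$E^*=E\setminus\{1\}$, and call a subgroup of index $p$ a \emph{hyperplane}. The
solvable radical of $H$ is $\sigma(H)$, and $d(X)$ is the definable hull of $X$.
A \emph{$p$-torus} is a divisible abelian $p$-group, and its rank is its
Pr\"ufer rank. A \emph{$p^\perp$-group} has no element of order $p$.

\begin{definition}
The class $\Kp$ consists of the connected definable groups $H$ such that
$\sigma(H)$ has no infinite elementary abelian $p$-subgroup and $H/\sigma(H)$ is
a direct product of simple algebraic groups over algebraically closed fields of
characteristic different from $p$.
\end{definition}

Recall that a $K$-group is one whose infinite simple definable sections are
algebraic. Every connected $K$-group without an infinite elementary abelian
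$p$-subgroup is in $\Kp$. We call a definable group \emph{semisimple} if it is a
central product of finitely many quasisimple algebraic groups, its
\emph{components}, over algebraically closed fields of characteristic not $p$.

\begin{fact}\label{alg}
\begin{enumerate}
\item \cite[Theorem 8.4]{BN} A definable group of automorphisms of a quasisimple
algebraic group consists of algebraic automorphisms, and of inner ones if it is
connected.
\item \cite{AC} A perfect central extension of finite Morley rank of a
quasisimple algebraic group is algebraic, with finite center.
\end{enumerate}
\end{fact}

By (1), $\Kp$ is closed under extensions. It is also closed under definable
quotients and connected definable normal subgroups. Part (2) extends to products
by the three subgroups lemma.

When a finite group acts on a semisimple group, transport of structure makes the
product of each orbit of components an algebraic group with an algebraic action.
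Statements about tori, roots and Lie algebras are read one orbit at a time. We
use the following standard facts without further mention (see \cite{St}).

\begin{fact}
Let $X$ be semisimple.
\begin{enumerate}
\item If a finite abelian $p$-group $A$ acts on $X$, then $C^\circ_X(A)$ is
reductive, with Lie algebra $\Lie(X)^A$. It is non-trivial if $A$ is cyclic and
$X\ne1$. The elements of order $p$ in $X\rtimes A$ fall into finitely many
$X$-classes.
\item An algebraic automorphism centralizing a maximal torus is induced by an
element of that torus. Its connected centralizer is generated by the torus and
the root $\SL_2$-subgroups which it centralizes.
\item The $p$-torsion of a torus of $X$ is Zariski dense in it. A $p$-torus in a
definable group of automorphisms of $X$ is Zariski dense in a torus of inner
automorphisms, so its centralizer is a Levi subgroup.
\end{enumerate}
\end{fact}

\begin{fact}[Curtis--Tits theorem; \cite{Ti}, see also {\cite[2.8]{BB04}}]\label{CT}
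Let $X$ be generated by groups $L_1,\dots,L_n$ of type $(\mathrm P)\SL_2$, with
given maximal tori $H_i$, indexed by a connected Dynkin diagram with $n\ge3$.
Suppose that each $\gen{L_i,L_j}$, $i\neq j$, is semisimple of the type
prescribed by the diagram, and that $L_i,L_j$ are fundamental root
$\SL_2$-subgroups in it for the maximal torus $H_iH_j$. Then $X/Z(X)$ is a simple
algebraic group with that diagram. The $H_i$ generate a maximal torus in it, and
the $L_i$ map to fundamental root $\SL_2$-subgroups.
\end{fact}

We turn to the unipotence theory of \cite[\S2]{Bu04}. For a prime $q$ and $H$
solvable, $U_q(H)$ is the largest connected definable $q$-subgroup of bounded
exponent. A connected definable abelian group $A$ is \emph{indecomposable} if it
has a unique maximal proper connected definable subgroup $J(A)$. For $r>0$, the
group $U_{0,r}(H)$ is generated by the indecomposable $A\le H$ with $A/J(A)$
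torsion-free of rank $r$, and $H$ is a \emph{$U_{0,r}$-group} if $U_{0,r}(H)=H$.
Finally $\rr(H)$ is the largest $r$ with $U_{0,r}(H)\ne1$, or $0$ if there is
none.

\begin{fact}[{\cite[2.1, 2.11, 2.15--2.17]{Bu04}}]\label{unip}
\begin{enumerate}
\item A definable surjection $H\to K$ maps $U_{0,r}(H)$ onto $U_{0,r}(K)$.
\item Let $H$ be connected and solvable. Then the groups $U_q(H)$, and
$U_{0,r}(H)$ for $r\ge\rr(H)$, lie in the Fitting subgroup. If they are all
trivial, then $H$ is divisible abelian and is the definable hull of its torsion.
\item The lower central factors of a nilpotent $U_{0,r}$-group are
$U_{0,r}$-groups.
\end{enumerate}
\end{fact}

\begin{lemma}[cf.\ {\cite[Proposition 2.13]{Bu09}}]\label{field}
Let $X$ be a quasisimple algebraic group over $K$. Then $\rr(X)=\rk(K)$ in
characteristic zero, and $\rr(X)=0$ otherwise. A torus of $X$ has no non-trivial
$U_{0,r}$-subgroup with $r\ge\rr(X)$.
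\end{lemma}

\begin{proof}
An indecomposable subgroup lies in a Borel subgroup. So it has a non-trivial
definable image in $K_+$ or $K^\times$, and in $K^\times$ if it lies in a torus.
In positive characteristic neither group has a non-trivial torsion-free
definable section \cite{Wa}. In characteristic zero $K_+$ is torsion-free and has
no proper non-trivial definable subgroup \cite[Corollary 3.3]{Po}, while
$\rr(K^\times)<\rk(K)$ because $K^\times$ has torsion.
\end{proof}

\section{Centralizers and Generation}\label{secCG}

The usual properties of coprime action hold in $\Kp$ for connected centralizers.
The first two lemmas are variants of results in \cite[\S3]{Bu04} and
\cite[\S2]{BC}.

\begin{lemma}\label{cover}
Let a finite abelian $p$-group $A$ act on a group $H$ of finite Morley rank. Let
$N\lhd H$ be definable and $A$-invariant, with $N^\circ\in\Kp$. Then
$$C^\circ_{H/N}(A)=C^\circ_H(A)N/N\qquad\text{and}\qquad C^\circ_N(A)\in\Kp .$$
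\end{lemma}

\begin{proof}
By induction on $|A|$ we may take $A=\gen a$ of order $p$. For the equality, a
characteristic series reduces us to the case where $N$ is finite, abelian or
semisimple. Then the elements of order $p$ in the coset $Na$ of $H\rtimes A$ form
finitely many $N$-classes. Indeed, for abelian $N$ the classes correspond to the
elements of $\ker(1+a+\dots+a^{p-1})/[N,a]$, a definable section of $N$ killed by
$p$. The preimage $K$ of $C^\circ_{H/N}(a)$ permutes these classes, and does so
trivially as $K/N$ is connected. Hence $K=NC_K(a)$, which gives the equality.

Applying it to $N^\circ$ and its radical, we see that $C^\circ_N(a)$ is an
extension of a subgroup of $\sigma(N^\circ)$ by a reductive group. So it lies in
$\Kp$.
\end{proof}

If $H\in\Kp$ is abelian, its connected definable subgroups are $p$-divisible. So
$C_H^\circ(A)$ is the image of $H$ under the \emph{trace} $\sum_{a\in A}a$.

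\begin{lemma}\label{generate}
Let $E\ne1$ act on $H\in\Kp$. Then $H$ is generated by the groups $C^\circ_H(B)$,
for $B$ a hyperplane of $E$. In particular $H=\gen{C^\circ_H(a):a\in A^*}$ for
every $A\le E$ of rank at least 2. If $m(E)\ge3$ and all $C^\circ_H(a)$,
$a\in E^*$, are solvable (or solvable and $p^\perp$), then so is $H$.
\end{lemma}

\begin{proof}
For generation, Lemma~\ref{cover} lets us assume that $H$ is abelian or
semisimple. In the first case, the traces of the hyperplanes generate the unit
ideal of $\mathbb Z[1/p][E]$. In the second, $\Lie(H)=\sum_B\Lie(H)^B$.

Suppose that $m(E)\ge3$ and the $C^\circ_H(a)$ are solvable. Their images in
$H/\sigma(H)$ are tori. Any two hyperplanes meet non-trivially, so $H/\sigma(H)$
is generated by commuting tori and is trivial. If the $C^\circ_H(a)$ are also
$p^\perp$, each derived factor of $H$ is a definable quotient of a direct product
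of $p^\perp$-groups. As torsion lifts from definable quotients, $H$ is $p^\perp$.
\end{proof}

\begin{lemma}\label{genlayer}
Let $E\neq1$ act on a semisimple group $X$.
\begin{enumerate}
\item $X=\gen{C^\circ_X(A)':[E:A]\le p^2}$.
\item If $E$ commutes with a $p$-torus $S$ of inner automorphisms for which
$C_X(S)$ is a torus, then $X=\gen{C^\circ_X(B)':[E:B]=p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $X$ to be a simply connected algebraic group. Then $\g=\Lie(X)$ is
generated by its root spaces. So it suffices to show that the Lie algebra of the
closed subgroup on the right contains them. A connected reductive group $C$ acts
trivially on $\Lie(C)/\Lie(C')$, and so does a torus normalizing $C$.

For hyperplanes $B_1,B_2$ we therefore have
$[C^\circ_X(B_1),\g^{B_2}]\subseteq\Lie(C^\circ_X(B_1\cap B_2)')$. By
Lemma~\ref{generate} the spaces on the left add up to $[X,\g]$, which contains
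the root spaces. This proves (1). For (2), the spaces
$[S,\g^B]\subseteq\Lie(C^\circ_X(B)')$ add up to $[S,\g]$, the sum of the root
spaces.
\end{proof}

\section{Signalizer Functors}\label{secSF}

Let $E$ act on a group $G$ of finite Morley rank.

\begin{definition}
A \emph{$\Kp$-signalizer functor} on $E$, or just a \emph{functor}, is a family
of $E$-invariant subgroups $\theta(a)\le C_G(a)$, $a\in E^*$, which belong to
$\Kp$ and satisfy
\begin{equation}\label{balance}
C^\circ_{\theta(a)}(b)\le\theta(b)\qquad(a,b\in E^*).
\end{equation}
Put $W=\theta(E)=\gen{\theta(a):a\in E^*}$, a connected definable group. The
functor is \emph{complete} if $W\in\Kp$ and $C^\circ_W(a)=\theta(a)$ for all
$a\in E^*$. It is \emph{split} if $E$ centralizes a maximal torus of
$\theta(a)/\sigma(\theta(a))$ for all $a\in E^*$.
\end{definition}

A functor with solvable values is split. So is a functor for which $E$ acts
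through a $p$-torus of $G$ normalizing all the values.

\begin{theorem}\label{main}
Let $G$ be a group of finite Morley rank, $p$ a prime, and $E$ a finite
elementary abelian $p$-group acting definably on $G$. A $\Kp$-signalizer functor
$\theta$ on $E$ is complete in each of the following cases:
\begin{enumerate}
\item $m(E)\ge3$ and $\theta$ is split;
\item $m(E)\ge7$.
\end{enumerate}
\end{theorem}

For $1\ne A\le E$ put $\theta_A=C^\circ_{\theta(a)}(A)$, where $a\in A^*$. By
\eqref{balance} the choice of $a$ does not matter. A \emph{$\theta$-subgroup} is
an $E$-invariant $N\in\Kp$ with $C^\circ_N(a)\le\theta(a)$ for all $a\in E^*$.
Thus $\theta$ is complete exactly when $W$ is a $\theta$-subgroup. A
\emph{subfunctor} is a functor $\nu$ with $\nu(a)\le\theta(a)$ for all $a$, and
it is \emph{normal} if $\nu(a)\lhd\theta(a)$ for all $a$.

\begin{lemma}\label{formal}
Let $\theta$ be a functor, with $m(E)\ge3$.
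\begin{enumerate}
\item $W$ is generated by the $\theta_B$, for $B$ a hyperplane. If $A\le E$ has
rank at least 2, then the restriction of $\theta$ to $A$ generates $W$, and it is
complete if and only if $\theta$ is.
\item A normal subfunctor generates a normal subgroup of $W$.
\item Let $N\lhd W$ be definable and $E$-invariant. The images of the $\theta(a)$
in $W/N$ form a functor. If that functor is complete, and $N$ is finite or a
$\theta$-subgroup, then $\theta$ is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
The generation statements in (1) follow from Lemma~\ref{generate}. If the
restriction to $A$ is complete, then for $c\in E^*$ the group $C^\circ_W(c)$ is
generated by the groups $C^\circ_{\theta(a)}(c)\le\theta(c)$, $a\in A^*$.

In (2), a normal subfunctor $\nu$ generates $\gen{\nu(b):b\in B^*}$ for every
hyperplane $B$, and $\theta_B$ normalizes this group.

In (3) the images form a functor by Lemma~\ref{cover}. Under the further
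hypotheses $W\in\Kp$ and $C^\circ_W(a)\le\theta(a)N$. Hence
$C^\circ_W(a)=\theta(a)C^\circ_N(a)=\theta(a)$.
\end{proof}

\subsection{Layers}

A \emph{layer} of $\theta$ is a family of $E$-invariant semisimple subgroups
$\lambda_a\lhd\theta(a)$ such that $C^\circ_{\lambda_a}(b)'\le\lambda_b$ for all
$a,b\in E^*$. For $1\ne A\le E$ we then put $\lambda_A=C^\circ_{\lambda_a}(A)'$,
where $a\in A^*$. This is a semisimple normal subgroup of $\theta_A$, independent
of $a$. For $1\ne A_1\le A$ we have $\lambda_A=C^\circ_{\lambda_{A_1}}(A)'$.

The next result needs no bound on $m(E)$. For solvable $p^\perp$ values it is
Burdges' theorem.

\begin{proposition}\label{layer}
A non-trivial functor $\theta$ has a non-trivial nilpotent subfunctor or a
non-trivial layer, consisting in either case of definably characteristic
subgroups of the $\theta(a)$.
\end{proposition}

\begin{proof}
Put $R_a=\sigma^\circ(\theta(a))$ and $\rho=\max_a\rr(\theta(a))$. Let $U$ be
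$U_q$ for a prime $q$, or $U_{0,\rho}$ if $\rho>0$. The groups $U(R_a)$ are
nilpotent by Fact~\ref{unip}. We claim that they form a functor.

Let $Q=C^\circ_{U(R_a)}(b)$. Then $U(Q)=Q$. This is clear for $U_q$. For
$U_{0,\rho}$, the connected centralizer of $b$ in each lower central factor of
$U(R_a)$ is the image of a trace, so is a $U_{0,\rho}$-group, and
Lemma~\ref{cover} and Fact~\ref{unip}(1) apply. Now $Q$ is a connected solvable
normal subgroup of $C^\circ_{\theta(a)}(b)=C^\circ_{\theta(b)}(a)$. Its image in
$\theta(b)/\sigma(\theta(b))$ therefore lies in the central torus of the
connected centralizer of $a$. That image is trivial, by Lemma~\ref{field} in the
case of $U_{0,\rho}$. So $Q\le U(R_b)$, as claimed.

We may thus assume that all the groups $U(R_a)$ are trivial. We define perfect
subgroups $\lambda_a$ centralizing $R_a$.

Suppose $\rho=0$. By Fact~\ref{unip}(2), $R_a$ is the definable hull of a union
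of finite characteristic subgroups, so it is central in $\theta(a)$. Put
$\lambda_a=\theta(a)'$. Then $\theta(a)=\lambda_aR_a$, so $\lambda_a$ is perfect.
If all $\lambda_a$ are trivial, $\theta$ itself is nilpotent and we are done.

Suppose $\rho>0$, and put $\lambda_a=U_{0,\rho}(\theta(a))$. These groups are not
all trivial. The $U_{0,\rho}$-group $\lambda_a/\lambda_a'$ is an image of
$\lambda_a\cap\sigma(\theta(a))$, so it is trivial. Let $A$ be one of the
indecomposable generators of $\lambda_a$, and $F$ a derived factor of $R_a$. Then
$\rr(F)<\rho=\rr(F\rtimes A)$, so $F\rtimes A$ is nilpotent by
Fact~\ref{unip}(2). If $A$ acted non-trivially on $F$, then for a suitable
$x\in F$ the map $u\mapsto[x,u]$ would be a non-trivial homomorphism $A\to F$,
contradicting $\rr(F)<\rho$. So $\lambda_a$ centralizes the derived factors of
$R_a$. Being perfect, it centralizes $R_a$.

In both cases $\lambda_a\cap\sigma(\theta(a))\le Z_2(\lambda_a)=Z(\lambda_a)$, so
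$\lambda_a$ is semisimple by Fact~\ref{alg}(2). The group
$C^\circ_{\lambda_a}(b)'$ is a perfect subgroup of $\theta(b)$, so it lies in
$\lambda_b$ if $\rho=0$. If $\rho>0$, the fields of $\lambda_a$ have
characteristic zero and rank $\rho$ by Lemma~\ref{field}. Then
$C^\circ_{\lambda_a}(b)'$ is generated by root subgroups over these fields. So it
is a $U_{0,\rho}$-group, and again lies in $\lambda_b$.
\end{proof}

\subsection{Split functors}

\begin{proposition}\label{roots}
Let $\lambda$ be a layer of $\theta$, with $m(E)\ge3$. Suppose that $E$
centralizes a maximal torus of each $\lambda_a$. Then
$M=\gen{\lambda_a:a\in E^*}$ is a semisimple $\theta$-subgroup, normal in $W$.
\end{proposition}

\begin{proof}
Let $T$ be a maximal $p$-torus of $\theta_E$. By the conjugacy of maximal
$p$-tori \cite{Ch}, each $C_{\lambda_a}(T)$ is a maximal torus of $\lambda_a$,
centralized by $E$, with its $p$-torsion in $T$. Let $\LL_a$ be the set of root
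$\SL_2$-subgroups of $\lambda_a$ for this torus, and let $\LL=\bigcup_a\LL_a$.
The members of $\LL_a$ are the non-trivial groups $C_{\lambda_a}(T_1)'$, for
$T_1$ a $p$-subtorus of corank one in $T$. For $L\in\LL$ put $H_L=C_L(T)$.

Suppose that $b\in E^*$ centralizes $L=C_{\lambda_a}(T_1)'\in\LL_a$. Then
$L\le L^*=C_{\lambda_b}(T_1)'$. Since $a$ acts on $L^*$ as an element of its
torus and centralizes the perfect group $L$, it centralizes $L^*$. By symmetry
$L=L^*\in\LL_b$.

As $E$ centralizes $H_L$, it acts on $L$ through a cyclic group. Since
$m(E)\ge3$, it follows that
$$\text{any two members of $\LL$ lie in a common $\LL_a$.}$$
It also follows that $M=\gen{\lambda_b:b\in B^*}$ for each hyperplane $B$. Thus
each $\theta_B$ normalizes $M$, and $M\lhd W$.

Consider the equivalence relation on $\LL$ generated by lying in a common
component of some $\lambda_a$. Inequivalent members commute. Fix a class
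$\Sigma$. We show that $\gen\Sigma$ is a quasisimple algebraic group, with
maximal torus $H=\gen{H_L:L\in\Sigma}$ and with $\Sigma$ as its set of root
$\SL_2$-subgroups.

The group $H$ is abelian. Choose $n_L\in N_L(H_L)\setminus H_L$. Computing in the
groups $\lambda_a$, we see that $n_L$ permutes $\Sigma$ and the corresponding
tori. By Fact~\ref{alg}(1), an element of $\gen{n_L:L\in\Sigma}$ which normalizes
every member of $\Sigma$ centralizes or inverts each $H_L$. So the $n_L$ induce a
finite group on $H$, of order $k$ say.

Choose an odd prime $\ell\equiv-1\pmod k$, different from the characteristic of
the members of $\Sigma$. The $\mathbb Q_\ell$-space
$Y=\mathrm{Hom}(\mathbb Z(\ell^\infty),H)\otimes\mathbb Q$ is spanned by lines
$Y_L$ coming from the $H_L$. Again by computation in the $\lambda_a$, these lines
are distinct, and $n_L$ acts as a reflection $r_L$ with root line $Y_L$. The
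non-commuting graph on the $r_L$ is connected. Hence the finite group
$\Gamma=\gen{r_L:L\in\Sigma}$ is absolutely irreducible on $Y$.

The Frobenius automorphism of $\mathbb Q_\ell(\mu_k)$ inverts the $k$th roots of
unity and fixes the character of $Y$. So $Y$ is self-dual. The invariant form is
not alternating, as $\det r_L=-1$. By the Frobenius--Schur theorem, the
corresponding complex representation is real. So $\Gamma$ is an irreducible
finite Coxeter group. The $r_L$ form a generating set closed under conjugation.
They are therefore all the reflections of $\Gamma$, since for each class of
reflections there is a linear character which is $-1$ on that class and $1$ on
the others.

Let $L_1,\dots,L_n\in\Sigma$ correspond to simple reflections $r_1,\dots,r_n$.
Given $i\ne j$, take $a$ with $L_i,L_j\in\LL_a$. The coroots of $\lambda_a$ in
the plane spanned by those of $L_i$ and $L_j$ define a semisimple subgroup
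$X_{ij}$ of Lie rank 2. Its reflections are reflections of $\Gamma$ with root
line in $Y_{L_i}+Y_{L_j}$, so they lie in the parabolic subgroup $\gen{r_i,r_j}$.
Thus $r_i$ and $r_j$ generate the Weyl group of $X_{ij}$. It follows that
$L_i,L_j$ are fundamental root $\SL_2$-subgroups of $X_{ij}$ and generate it. In
particular $r_ir_j$ has order 2, 3, 4 or 6, so $\Gamma$ has a Dynkin diagram.

Every member of $\Sigma$ is conjugate to some $L_i$ under
$\gen{n_{L_1},\dots,n_{L_n}}$. Our assertion about $\gen\Sigma$ is now immediate
for $n\le2$, and follows from Facts~\ref{CT} and~\ref{alg}(2) for $n\ge3$.

So $M$ is semisimple, with maximal torus $\gen{H_L:L\in\LL}\le\theta_E$ and root
$\SL_2$-subgroups $\LL$. The group $C^\circ_M(a)$ is generated by this torus and
the members of $\LL$ centralized by $a$. These belong to $\LL_a$, so
$C^\circ_M(a)\le\theta(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
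We use induction on $\rk(W)$, and may assume $W\ne1$. A nilpotent normal
subfunctor generates a normal $\theta$-subgroup, by Theorem~\ref{nil} of the
appendix and Lemma~\ref{formal}(2). So does a layer, by
Proposition~\ref{roots}. Hence Proposition~\ref{layer} gives a non-trivial normal
$\theta$-subgroup $N$ of $W$. The functor induced on $W/N$ is split, so it is
complete, and Lemma~\ref{formal}(3) applies.
\end{proof}

\subsection{Arbitrary functors}

Theorem~\ref{main}(2) is the case $t=0$ of the following statement, applied in
$G\rtimes E$.

\begin{theorem}\label{large}
Let $P$ be the direct product of a $p$-torus $S$ of rank $t$ and a finite
elementary abelian $p$-group, acting on $G$ through a homomorphism $P\to G$. Put
$E=\Omega_1(P)$ and $m=m(E)$. If $m+t\ge7$, then every functor on $E$ with
$P$-invariant values is complete.
\end{theorem}

\begin{proof}
Put $D=\Omega_1(S)$. The restriction of $\theta$ to $D$ is split. So a
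counterexample has $t\le2$, by Theorem~\ref{main}(1) and Lemma~\ref{formal}(1).
Choose a counterexample $(G,P,\theta)$ with $\rk(W)$ minimal and, subject to
this, with $t$ maximal. Then
$$m\ge5\qquad\text{and}\qquad m\ge t+3 .$$
We may assume that $G$ is the product of $W$ and the definable hull of the image
of $P$.

\step{1}{There is a $P$-invariant layer $\lambda$ such that
$W=\gen{\lambda_b:b\in B^*}$ for every hyperplane $B$. We may assume that
$C_G(W)=1$ and $P\le G$.}

Let $N$ be a proper definable $P$-invariant normal subgroup of $W$. By
minimality the normal subfunctor $(N\cap\theta(a))^\circ$ is complete, so it
generates a normal $\theta$-subgroup. If this were non-trivial, minimality and
Lemma~\ref{formal}(3) would make $\theta$ complete. Thus
\begin{equation}\label{simple}
N\cap\theta(a)\text{ is finite for all such $N$ and all }a\in E^*.
\end{equation}
A nilpotent subfunctor as in Proposition~\ref{layer} would generate a normal
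$\theta$-subgroup by Theorem~\ref{nil}, and this would be $W$ by \eqref{simple}.
So there is a non-trivial $P$-invariant layer $\lambda$. By
Lemma~\ref{genlayer}(1), the group $M=\gen{\lambda_a:a\in E^*}$ is generated by
the $\lambda_A$ with $[E:A]\le p^2$. Each such $A$ meets each hyperplane $B$
non-trivially, so $M=\gen{\lambda_b:b\in B^*}$. Hence $M\lhd W$, and $M=W$ by
\eqref{simple}. In particular $W$ is perfect.

Suppose that $Z^\circ(W)\ne1$. Then the functor induced on
$\bar W=W/Z^\circ(W)$ is complete. By \eqref{simple} for $N=\sigma(W)$, each
$a\in E^*$ has finite centralizer in $\sigma^\circ(\bar W)$. So
$\sigma^\circ(\bar W)=1$ by Lemma~\ref{generate}. Then $\sigma(W)=Z_2(W)=Z(W)$,
which is finite by Fact~\ref{alg}(2), a contradiction.

So $Z(W)$ is finite, and factoring out $C_G(W)$ leaves a counterexample with the
same $\rk(W)$ and $t$. As $W$ is perfect, we then have $C_G(W)=1$. If some
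$a\in E^*$ acted trivially, we would have $W=\theta(a)$ and $\theta$ would be
complete. So $P$ embeds in $G$.

\step{2}{Let $D\le B\le E$ with $[E:B]\le p$, and let $R$ be a $p$-torus of
$\theta_B$ commuting with $S$. Then every element of order $p$ in $C_{RS}(E)$
lies in $D$.}

Suppose that $x\notin D$ is such an element. The $p$-torus $RS$ normalizes
$\theta(b)$ for $b\in B^*$. Hence $x$ normalizes
$\theta(a)=\gen{C^\circ_{\theta(b)}(a):b\in B^*}$ for every $a\in E^*$.

Let $\hat E=E\gen x$ and $y\in\hat E^*$. The $P$-invariant functor
$a\mapsto C^\circ_{\theta(a)}(y)$ on $E$ generates a subgroup $\hat\theta(y)$ of
$C_W(y)<W$. It is therefore complete. That is, $\hat\theta(y)\in\Kp$ and
$C^\circ_{\hat\theta(y)}(a)=C^\circ_{\theta(a)}(y)$ for $a\in E^*$. For
$y'\in\hat E^*$, Lemma~\ref{generate} now gives
$$C^\circ_{\hat\theta(y)}(y')=\gen{C^\circ_{\theta(a)}(y,y'):a\in E^*}
\le\hat\theta(y').$$
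So $\hat\theta$ is a functor on $\hat E$ extending $\theta$. By
Lemma~\ref{formal}(1), its restriction to $E_1=B\gen x$ generates $W$ and is not
complete.

Choose a $p$-torus $\hat S\le RS$ of rank $t+1$ containing $S$ and $x$. For
$y\in E_1^*$ it normalizes
$\hat\theta(y)=\gen{C^\circ_{\theta(b)}(y):b\in B^*}$. Moreover
$\Omega_1(E_1\hat S)=E_1$ and $m(E_1)+t+1\ge m+t$. This contradicts the
maximality of $t$.

\smallskip
We record two consequences. The first is the case $B=E$. The second holds because
a non-trivial $E$-invariant subgroup of $RS$ has non-trivial fixed points.
\begin{itemize}
\item[(a)] A $p$-torus of $\theta_E$ commuting with $S$ lies in $S$.
\item[(b)] Let $B,R$ be as in Step 2, with $R$ invariant under $E$. If
$1\ne A\le B$ and $D$ is faithful on $\lambda_A$, then so is $RS$.
\end{itemize}

\step{3}{We have $t\ge1$, and there is a complement $V_0$ to $D$ in $E$ with $D$
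faithful on $\lambda_{V_0}$. Each $C_{\lambda_a}(S)$ is a maximal torus of
$\lambda_a$.}

First,
\begin{equation}\label{torus}
C^\circ_{\lambda_a}(SB)\text{ is a torus for each hyperplane }B\ge D\gen a .
\end{equation}
Otherwise the cyclic group $E/B$ centralizes a non-trivial $p$-torus in the
derived subgroup of this reductive group. By (a) that $p$-torus lies in $S$, so
it is central, which is absurd. If $t=0$, one of the tori \eqref{torus} is
non-trivial by Lemma~\ref{generate}, and its $p$-torsion contradicts Step 2.

Each $z\in D^*$ acts non-trivially on some $\lambda_a$, and hence on
$C^\circ_{\lambda_a}(B)$ for some hyperplane $B\ni a$. As $S$ centralizes the
central torus of this group, $z$ acts non-trivially on $\lambda_B$. So
$C_E(\lambda_B)=B$ and $z\notin B$. We take for $V_0$ an intersection of $t$ such
hyperplanes which meets $D$ trivially.

Suppose that the Levi subgroup $C_{\lambda_a}(S)$ is not abelian. It is generated
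by the tori \eqref{torus}, so two of them do not commute. Thus there is
$A\ge D\gen a$ of index $p^2$ such that $C^\circ_{\lambda_a}(SA)'=C_{\lambda_A}(S)'$
has a component $Y$. If some $e\in E$ moved $Y$, then $A\gen e$ would centralize a
diagonal copy of $Y$, against \eqref{torus}. So $Y$ is $E$-invariant.

Put $A_0=A\cap V_0$. Then $A=A_0\times D$ and $m(A_0)=m-t-2\ge1$, and $D$ is
faithful on $\lambda_{A_0}$. Since $C_{\lambda_{A_0}}(S)'=C_{\lambda_A}(S)'$, the
group $Y$ lies in a component $X$ of $\lambda_{A_0}$, which is then
$E$-invariant. A $p$-group of automorphisms of a connected Dynkin diagram has
order at most $p$. So some $b\in E\setminus A$ induces an inner automorphism on
$X$. Put $B=A\gen b$.

This inner automorphism is a semisimple element of the Levi subgroup
$C_{X/Z(X)}(S)$, so it lies in a maximal torus of that subgroup. It is therefore
induced by an element $x$ of the $p$-torsion $R$ of the torus $C^\circ_X(SB)$.
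Now $x$ acts on $X$ as $b$ does, and acts trivially on the other components of
$\lambda_{A_0}$. By (b), $x^p=1$ and $x$ commutes with $E$. So $x\in D$ by
Step 2. But then $B$ centralizes $Y$, contradicting \eqref{torus}.

\smallskip
Call the product $O$ of an $E$-orbit of components of some $\lambda_A$ a
\emph{block} of $\lambda_A$. If $1\ne A_1\le A$, each block of $\lambda_A$ lies
in a single block of $\lambda_{A_1}$. Let $\bar O$ be the adjoint group and
$\bar T=C_{\bar O}(S)$, a maximal torus. A regular cocharacter of the Zariski
closure of the image of $S$ defines an $E$-invariant base of the root system. So
$C_{\bar T}(E)$ is a torus, whose dimension $r(O)$ is the number of $E$-orbits on
the base. It contains the image of $S$. By (a), $S\cap O$ contains a $p$-torus
mapping onto its $p$-torsion. Hence $S/C_S(O)$ has rank $r(O)$, and the numbers
$r(O)$ for the blocks of one $\lambda_A$ add up to at most $t$.

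\step{4}{There is a complement $V$ to $D$ in $E$ such that, for all
$1\ne A\le V$, the group $\lambda_A$ is a single block with $r(\lambda_A)=t$, the
group $D$ is faithful on it, and $\lambda_A=C^\circ_{\lambda_a}(A)$ for
$a\in A^*$.}

By Lemma~\ref{genlayer}(2), $W$ is generated by the blocks of the $\lambda_B$,
for $B$ a hyperplane. We claim that some $\lambda_A$ with $[E:A]\le p^2$ has a
block with $r=t$. Otherwise $t=2$ and all these blocks have $r=1$. Take blocks
$O_1,O_2$ of $\lambda_{B_1},\lambda_{B_2}$, where $B_1,B_2$ are hyperplanes. If
they do not commute, they lie in one block of $\lambda_{B_1\cap B_2}$, and so are
centralized by the same rank one subtorus of $S$. Hence those of our generating
blocks which a given rank one subtorus centralizes generate a $P$-invariant
normal subgroup of $W$. By \eqref{simple}, some rank one subtorus centralizes
$W$. This contradicts Step 1 and proves the claim.

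For such an $A$ put $A_0=A\cap V_0\ne1$. Then $O=\lambda_{A_0}$ is a single
block, with $r(O)=t$, and $S$ is faithful on it. So $S$ maps isomorphically onto
the $p$-torsion of $C_{\bar T}(E)$. The orbits on the base restrict to a basis
$\alpha_1,\dots,\alpha_t$ of the character group of $C_{\bar T}(E)$. In the sum of
the root spaces of the $j$th orbit choose an eigenvector for $E$, with character
$\psi_j$. Then $\psi_j$ agrees with $\alpha_j$ on $D$. So
$V=\bigcap_j\ker\psi_j$ is a complement to $D$, and it contains $A_0$.

The reductive group $C^\circ_{\bar O}(V)$ has maximal torus $C_{\bar T}(E)$, and
the $\alpha_j$ are among its roots. Thus $\lambda_V$ has Lie rank $t$ and $D$ is
faithful on it. It is quasisimple. Indeed, for $t=2$, identify $\alpha_j$ with the
average of the $j$th orbit, and take an inner product invariant under $E$ and the
Weyl group of $\bar O$. Then $(\alpha_1,\alpha_2)<0$, as the two orbits are joined
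in the diagram. The Weyl group of $C^\circ_{\bar O}(V)$ preserves this inner
product, so the root system is not $A_1\times A_1$.

For $1\ne A\le V$ we have $\lambda_V\le\lambda_A$, which gives all assertions but
the last. Suppose that the central torus $Z$ of $C^\circ_{\lambda_a}(A)$ is
non-trivial. It is centralized by $SA$, so $C^\circ_Z(B)\ne1$ for some $B\ge DA$
of index at most $p$. The $p$-torsion of $C^\circ_Z(B)$ centralizes $\lambda_A$,
contradicting (b).

\step{5}{There is a hyperplane $U$ of $V$ such that $\lambda_U$ has exactly $p$
components $J_1,\dots,J_p$. For each $a\in U^*$, the group $U$ has exactly $p$
orbits on the components of $\lambda_a$, and the product of each orbit contains
exactly one $J_i$.}

Call a hyperplane $B$ of $E$ \emph{active} if $E$ acts non-trivially on the torus
$C^\circ_{\lambda_a}(SB)$ for some $a\in B^*$. An active hyperplane contains $D$.
Suppose that $B$ is a hyperplane such that no other hyperplane is active. By
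Lemma~\ref{generate}, $B$ centralizes $C_{\lambda_a}(S)$ for all $a\in B^*$. Then
Proposition~\ref{roots} and Step 1 show that the restriction of $\theta$ to $B$
is complete, which is false.

So there are two active hyperplanes $B_1,B_2$. Let $R_1,R_2$ be the $p$-torsion
of tori witnessing this, so that $C_E(R_i)=B_i$. Put $A=V\cap B_1\cap B_2$, which
is non-trivial as $m(V)\ge3$. By (b), both $R_i$ embed $E$-equivariantly in the
torus $\bar T$ of the block $\lambda_A$. So $E$ induces a group of order at least
$p^2$ on the base, and $\lambda_A$ is not quasisimple.

Let $U$ be a hyperplane of $V$ containing the stabilizer in $V$ of a component of
$\lambda_A$. Then $A\le U$, and $U$ has $p$ orbits on these components. Each
orbit contributes a non-trivial factor to $\lambda_U=C^\circ_{\lambda_A}(U)$,
since $U$ preserves the base. As $E/DU$ is transitive on the components of
$\lambda_U$, there are exactly $p$ of them, each of Lie rank $t$.

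Let $a\in U^*$. As $\lambda_U=C^\circ_{\lambda_a}(U)$, it remains to show that $U$
is not transitive on the components of $\lambda_a$. Suppose it is, and let $X$ be
one of them. On the base of $X$, the group $N_V(X)$ has $t$ orbits, and $N_U(X)$
has $pt$ orbits, this being the Lie rank of $\lambda_U$. But $N_V(X)$ induces a
group of order at most $p$ there. So $N_U(X)$ fixes every node and $N_V(X)$ fixes
none. This forces $X$ to have type $A_{2t}$. Now $C^\circ_X(N_U(X))$ has maximal
rank in $X$ and is isogenous to $\lambda_U$, so it is semisimple with $p$
components. A group of type $A$ has no proper semisimple subgroup of maximal
rank, so this is impossible.

\step{6}{The final contradiction.}

Put $B=DU$, a hyperplane of $E$, and note that $m(U)\ge2$. Let $S_i$ be the
$p$-torsion of $C_{J_i}(S)$, and let $R=S_1\cdots S_p\le\theta_B$. As
$r(\lambda_U)=t$, we have $S\le R$. For $1\ne A\le B$, the group $R$ acts on
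$\lambda_A$ through the maximal torus centralizing $S$, and no root is trivial on
$R$. Call a root \emph{pure} if it is non-trivial on exactly one $S_i$.

By Step 5, for $a\in U^*$ the group $\lambda_a$ is a central product of $p$
factors which are $B$-invariant, the $i$th being centralized by all $S_j$ with
$j\ne i$. Any hyperplane $C$ of $B$ contains such an $a$, so all roots of
$\lambda_C$ are pure.

Now let $c\in B^*$. The Lie algebra of $\lambda_c$ is the sum of the fixed spaces
of the hyperplanes $C\ni c$ of $B$. So each root of $\lambda_c$ agrees on $R$
with a root of some $\lambda_C$, and is pure. The sum of two adjacent simple roots
is a root, so they are non-trivial on the same $S_i$. Hence $\lambda_c$ is the
central product of the groups $[\lambda_c,S_i]$, and the same holds for each
$\lambda_C$.

Put
$$W_i=\gen{[\lambda_C,S_i]:C\text{ a hyperplane of }B}.$$
Any two hyperplanes of $B$ share an element $c\ne1$, so $[W_i,W_j]=1$ for
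$i\ne j$. The $W_i$ generate $W$, by Step 1 and Lemma~\ref{genlayer}(2). As
$Z(W)=1$, we have
$$W=W_1\times\dots\times W_p .$$

An element $e\in V\setminus U$ permutes the factors cyclically. So $C_W(e)$
projects isomorphically onto each $W_i$. The subgroups $C_{\lambda_C}(e)$ are
connected and perfect, so they lie in $\lambda_e$, and their projections generate
$W_i$. Therefore $C_W(e)=\lambda_e$. In particular each $W_i$ is semisimple, and
$W\in\Kp$.

Let $a\in U^*$. By Step 4,
$$C^\circ_W(e,a)=C^\circ_{\lambda_e}(a)=\lambda_{\gen{e,a}}\le\lambda_a .$$
This group projects onto each $C^\circ_{W_i}(a)$. But $\lambda_a$ is the product
of its subgroups $[\lambda_a,S_i]\le W_i$. Hence
$C^\circ_W(a)\le\lambda_a\le\theta(a)$. So the restriction of $\theta$ to $U$ is
complete, and $\theta$ is complete by Lemma~\ref{formal}(1).
\end{proof}

\section{Applications}\label{secApp}

Applying Theorem~\ref{main} to $\theta(a)=C^\circ_G(a)$ gives a recognition
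theorem.

\begin{theorem}
Let $G$ be a group of finite Morley rank and $E\le G$ a finite elementary abelian
$p$-group with $C^\circ_G(a)\in\Kp$ for all $a\in E^*$. Suppose that $m(E)\ge7$,
or that $m(E)\ge3$ and $E$ lies in a $p$-torus. Then
$\gen{C^\circ_G(a):a\in E^*}\in\Kp$. In particular, if $G$ is simple and is
generated by these groups, then $G$ is an algebraic group over an algebraically
closed field of characteristic not $p$.
\end{theorem}

In \cite{BB04,BB11,BB26} the last conclusion is reached when $E$ is the socle of a
maximal $p$-torus and each $C^\circ_G(a)$ is the product of its connected Fitting
subgroup and its components. Those papers also require further proper subgroups
to be $K$-groups: in the latest version, all connected ones which contain the
$p$-torus and are invariant under a power of a given automorphism. The variant in
\cite{Bu09} does without reductivity for $p=2$, but assumes that $G$ is a
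$K^*$-group.

The part of a functor on which $E$ acts trivially can be arbitrary.

\begin{corollary}\label{relative}
Let $\theta(a)\le C_G(a)$, $a\in E^*$, be connected definable $E$-invariant groups
satisfying \eqref{balance}, and let $W$ be the group they generate. Suppose that
each $N_a=[\theta(a),E]$ lies in $\Kp$. Assume that $m(E)\ge7$, or that
$m(E)\ge3$ and $E$ centralizes a maximal torus of each $N_a/\sigma(N_a)$. Then
$[W,E]\in\Kp$, and $C^\circ_W(a)=\theta(a)$ for all $a\in E^*$.
\end{corollary}

\begin{proof}
Define $\theta_E$ as before. By Lemma~\ref{cover}, $\theta(a)=N_a\theta_E$, and
the normal subgroup $K=\prod_bC^\circ_{N_b}(E)$ of $\theta_E$ lies in $\Kp$. Put
$\nu(a)=N_aK\in\Kp$. For $Q=C^\circ_{N_a}(b)$ we have
$Q=[Q,E]C^\circ_Q(E)\le N_bK$. So $C^\circ_{\nu(a)}(b)=QK\le\nu(b)$, and $\nu$ is
a functor, split in the second case. By Theorem~\ref{main} it is complete. As
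$\theta_E$ normalizes $\nu(E)$, we get $W=\nu(E)\theta_E$. Hence
$[W,E]\lhd\nu(E)$ and $C^\circ_W(a)=\nu(a)\theta_E=\theta(a)$.
\end{proof}

\begin{remark}
Rank 2 does not suffice in Theorem~\ref{main}(1). Let $E$ be the group of elements
of order dividing $p$ in a maximal torus of $\mathrm{PGL}_3(\mathbb C)$, with
simple roots $\alpha,\beta$ and root subgroups $X_\gamma$. Put
$\theta(a)=X_\alpha$ if $\alpha(a)=1$, $\theta(a)=X_\beta$ if $\beta(a)=1$, and
$\theta(a)=1$ otherwise. This is a split functor. But for $a\in E^*$ in the kernel
of $\alpha+\beta$ we have $C_W(a)=X_{\alpha+\beta}\ne\theta(a)$.
\end{remark}

\begin{remark}
Infinite elementary abelian $p$-subgroups cannot be allowed, however large $m(E)$
is. Let $K$ be algebraically closed of characteristic $p$, and let
$f,h\colon E\to K_+$ be homomorphisms whose kernels are distinct groups of order
$p$. Let $g\in E$ act linearly on $Kx\oplus Ky\oplus Kz$ by $x\mapsto x+f(g)z$,
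$y\mapsto y+h(g)z$, $z\mapsto z$. Put $\theta(g)=Kx+Kz$ if $f(g)=0$,
$\theta(g)=Ky+Kz$ if $h(g)=0$, and $\theta(g)=Kz$ otherwise. Then \eqref{balance}
holds and $W$ is the whole space. But $C_W(g)$ is a plane for every $g\in E^*$.
\end{remark}

\section{Appendix}

We need Borovik's nilpotent signalizer functor theorem with $p$-tori allowed and
without normality. Once the $p$-tori are removed, the argument is a form of his
uniqueness argument, as presented in the appendix of \cite{Bu04}. From
\S\ref{secSF} it uses only the definitions and Lemma~\ref{formal}.

\begin{fact}[{\cite[Facts 3.4 and 3.8]{Bu04}}]\label{gennil}
Let $E$ act on a connected solvable $p^\perp$-group $Q$ of finite Morley rank. Then
each $C_Q(a)$, $a\in E^*$, is connected. If $m(E)\ge3$ and these centralizers are
nilpotent, then $Q$ is nilpotent.
\end{fact}

\begin{theorem}\label{nil}
If $m(E)\ge3$, every $\Kp$-signalizer functor with nilpotent values is complete.
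\end{theorem}

\begin{proof}
Take a counterexample with $\rk(W)$ minimal. By Lemma~\ref{formal}(3), $W$ has no
non-trivial normal $\theta$-subgroup.

The $p$-elements of $\theta(a)$ form a $p$-torus \cite[\S6.4 and Theorem
9.29]{BN}. Let $\tau(a)$ be its definable hull. The group $C^\circ_{\tau(a)}(b)$
is the image of $\tau(a)$ under a trace. So it is the hull of a $p$-torus, and
lies in $\tau(b)$. Thus $\tau$ is a normal subfunctor. The groups $\tau_B$, for $B$
a hyperplane, commute pairwise, so $N=\tau(E)$ is divisible abelian. Taking traces
again gives $C^\circ_N(a)=\prod_bC^\circ_{\tau(b)}(a)\le\tau(a)$. So $N$ is a
normal $\theta$-subgroup and is trivial. Hence the $\theta(a)$ are
$p^\perp$-groups. By Lemma~\ref{generate} and Fact~\ref{gennil}, every
$\theta$-subgroup is nilpotent and lies in $W$.

Suppose that two distinct maximal $\theta$-subgroups $Q_1,Q_2$ have infinite
intersection, and choose them with $I=(Q_1\cap Q_2)^\circ$ of maximal rank. The
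subfunctor $N^\circ_{\theta(a)}(I)$ generates a subgroup of $N_W(I)<W$. So it is
complete, and that subgroup lies in a maximal $\theta$-subgroup $Q$. By
Lemma~\ref{generate}, $Q$ contains $N^\circ_{Q_i}(I)$, which is larger than $I$ by
the normalizer condition \cite[Lemma 6.3]{BN}. The choice of $I$ gives
$Q_1=Q=Q_2$, a contradiction.

So each non-trivial $\theta$-subgroup lies in a unique maximal one. Any two of the
groups $\theta_B$, for $B$ a hyperplane, lie in a common $\theta(a)$. Hence they
all lie in one maximal $\theta$-subgroup. This must be $W$, so $\theta$ is
complete.
\end{proof}

\end{document}
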